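\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\title[Renormalizing Rectangle Exchange Maps]
{Renormalizing Rectangle Exchange Maps with a Partial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{multistage rectangle exchange map} is a piecewise translation of the
square built from a product of certain $3\times3$ integer matrices. Alevy,
Kenyon and Yi showed that these maps are renormalizable and minimal. We give a
short, self-contained proof. Each orbit lifts to a chain in a fixed partial
order on $\Z^3$, and renormalization is an increasing bijection between two
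chains. All of the estimates come from one fixed point argument, which also
shows that the matrix products are Pisot.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \term{rectangle exchange map (REM)} cuts the square $X=[0,1)^2$ into finitely
many rectilinear polygons and reassembles it by translating them. We study the
REMs which Alevy, Kenyon and Yi \cite{aky} attach to products of the matrices
\[
M_n=\begin{bmatrix}0&1&0\\0&0&1\\1&-n&n+1\end{bmatrix}\in \mathrm{SL}_3(\Z),
\qquad n\ge 6.
\]
Fix such a product $W=M_{n_L}\cdots M_{n_1}$, and extend $n_k$ to all $k\in\Z$
with period $L$. The following lemma, proved in Section \ref{sec:eigen},
supplies the parameters of the maps.

\begin{lem}\label{lem:eigen}
There are sequences $(x_k)$ and $(y_k)$ of period $L$, with
\[
0<x_k<\tfrac14 \qquad\text{and}\qquad \tfrac23<y_k<1,
\]
such that $\xi_1^k=(1,x_k,x_kx_{k+1})$ and $\xi_2^k=(1,y_k,y_ky_{k+1})$ satisfy
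\begin{equation}\label{eq:shift}
M_{n_{k+1}}\xi_1^k=x_k\,\xi_1^{k+1},\qquad
M_{n_{k+1}}\xi_2^k=y_k\,\xi_2^{k+1}.
\end{equation}
\end{lem}

Going once around the period, we see that $\xi_1^0$ and $\xi_2^0$ are
eigenvectors of $W$ with eigenvalues $\lambda_1=x_0\cdots x_{L-1}$ and
$\lambda_2=y_0\cdots y_{L-1}$. The third eigenvalue is
$\lambda_3=1/(\lambda_1\lambda_2)$, so
\[
0<\lambda_1<\lambda_2<1<\lambda_3
\]
and $W$ is a Pisot matrix. By \eqref{eq:shift}, $\xi_1^k$ and $\xi_2^k$ are the
images of the two contracting eigenvectors under $M_{n_k}\cdots M_{n_1}$, scaled
to have first coordinate $1$. They are therefore the vectors of the same name in
\cite[Section 5.1]{aky}.

Define $\pi_k:\Z^3\to\R^2$ by
$\pi_k(\omega)=(\omega\cdot\xi_1^k,\ \omega\cdot\xi_2^k)$. The vectors
\[
\eta_0=(-1,1,0),\qquad \eta_1=(0,1,0),\qquad \eta_3=(1,-3,1)
\]
form a basis of $\Z^3$, and we also set
\[
\eta_2=\eta_0+\eta_1,\quad \eta_4=\eta_0+\eta_3,\quad
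\eta_5=\eta_1+\eta_3,\quad \eta_6=\eta_0+\eta_1+\eta_3 .
\]

\begin{defn}\label{defn:rem}
The stage $k$ is \term{admissible} if
\begin{equation}\label{eq:adm}
1-2y_k+y_ky_{k+1}>0 .
\end{equation}
At an admissible stage, $T_k:X\to X$ is given by $T_k(p)=p+\pi_k(\eta_i)$, where
$i\in\{0,\dots,6\}$ is the least index for which this point lies in $X$.
\end{defn}

Such an index always exists (Lemma \ref{lem:cover}). This is the rule which
defines the map $T_{W_k}$ of \cite{aky}, and $T_0=T_L$ is their map $T_W$. Their
maps are left undefined on the boundaries of the tiles. Working in the half-open
square extends them to every point.

In \cite{aky} the matrix $W$ is called admissible if each of the seven vectors
$\pi_0(\eta_i)$ lies in $(-1,1)^2$, in the quadrant that it occupies when $W$ is
a single matrix $M_n$. If the same holds for every $\pi_k$, then $T_W$ is a
\term{multistage REM}. We need only one of these inequalities. The left side of
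\eqref{eq:adm} is the second coordinate of $\pi_k(\eta_5)$, and for $W=M_n$ it
equals $(1-\lambda_2)^2>0$. Hence \emph{every stage of a multistage REM is
admissible in the sense of Definition \ref{defn:rem}}.

\begin{defn}
For $T:X\to X$ and $Y\subset X$, the \term{first return map} $\widehat T|_Y$
sends $p\in Y$ to the earliest of the points $T(p),T^2(p),\dots$ that belongs
to $Y$.
\end{defn}

\subsection{Main Results}

\begin{thm}\label{thm:renorm}
Let $k<\ell$ be admissible stages. Put $u=x_k\cdots x_{\ell-1}$ and
$v=y_k\cdots y_{\ell-1}$, and let
\[
Y=[1-u,1)\times[1-v,1),\qquad
\phi(p_1,p_2)=\left(\frac{p_1+u-1}{u},\ \frac{p_2+v-1}{v}\right).
\]
Then every point of $Y$ returns to $Y$ under $T_k$, and
\[
\widehat T_k|_Y=\phi^{-1}\circ T_\ell\circ\phi .
\]
\end{thm}

For a multistage REM we may take any $k$ and $\ell=k+1$. Then $Y$ is the tile
translated by $\pi_k(\eta_0)$, and we obtain the renormalization theorem
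\cite[Theorem 1.9]{aky}.\footnote{All numbering and comparisons refer to the
arXiv version of \cite{aky}. We follow the detailed statement of the theorem in
its Section 5.1. In its introduction the two maps appear with their indices
interchanged.} The stages between $k$ and $\ell$ need not be admissible. Taking
$k=0$ and $\ell=L$ shows in addition that $T_W$ is self-induced for every
admissible $W$, multistage or not.

The other two main results, \cite[Theorems 1.8 and 1.7]{aky}, follow from the
same lemmas.

\begin{thm}\label{thm:min}
At an admissible stage, $T_k$ is a bijection of $X$ and each of its forward
orbits is dense. In particular every multistage REM is minimal.
\end{thm}

When $W=M_n$, give $\omega\in\Z^3$ the height
$\pi_z(\omega)=\omega\cdot(1,\lambda_3,\lambda_3^2)$. The \term{PV REM}
$T_{M_n}$ is the cut-and-project map which sends $p\in X$ to $p+\pi_0(\omega)$,
where $\omega$ is the vector of least positive height for which this point lies
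in $X$.

\begin{thm}\label{thm:single}
For $W=M_n$ we have $T_{M_n}=T_0$. Its first return map to
$[1-\lambda_1,1)\times[1-\lambda_2,1)$ is $\phi^{-1}\circ T_{M_n}\circ\phi$,
where $\phi$ is as above with $(u,v)=(\lambda_1,\lambda_2)$.
\end{thm}

\subsection{Background}

Interval exchanges can be renormalized by Rauzy induction \cite{r79}. Their
planar analogues go back to Haller \cite{ha}, and for these renormalization is
known in special situations. Hooper \cite{ho} treated a family of REMs related
to corner percolation, and Labb\'e \cite{la} gave algorithms for inducing
polygon exchanges that come from toral rotations. The picture of an orbit as
the projection of a monotone lattice path, which guides this paper, comes from
the work of Rauzy \cite{r82} and of Arnoux and Ito \cite{ai} on Pisot
substitutions.

The only earlier proof of the theorems of \cite{aky} that we know is the
original one, which has three parts. The Pisot property of $W$ is obtained from
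two applications of the Perron--Frobenius theorem and three inductions on matrix
entries and minors \cite[Section 5.2]{aky}. For a single matrix $M_n$, the rule
of Definition \ref{defn:rem} is matched with a walk through lattice points in
order of height, by means of root estimates depending on $n$, a seven-case
analysis, an explicit list of tiles, and separate checks for $n=6,7,8$
\cite[Sections 3 and 4.1]{aky}. Finally, the transpose of $M_n$ is used to
carry one walk to another \cite[Sections 4.2 and 5.3]{aky}.

We keep the idea of the last part, together with the relation \eqref{eq:shift}
behind it. We also take from the proof of \cite[Lemma 4.3]{aky} the idea of
excluding vectors with mixed signs in the basis $\eta_0,\eta_1,\eta_3$. The
simplification has two sources.

First, we treat \eqref{eq:shift} as an equation to be solved, instead of
deriving it from the spectrum of $W$. A few lines then give both the Pisot
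property and bounds that hold at every stage of every product. Avila and
Delecroix \cite{ad} also prove Pisot properties by locating an eigenvector. They
use the dominant one, while we locate the two contracting ones.

Second, we replace the height by a partial order that does not depend on $W$ or
$k$. In this order the $\eta_i$ are the nonzero vertices of a unit cube, so it
is evident which vectors lie below them. We never compare the heights of
competing steps or compute the tiles, and no value of $n$ is exceptional. The
match between the map and the lattice walk, which \cite{aky} writes out for
single matrices, is proved here for all products at once.

The only outside results we use are the classical theorems of Brouwer and
Kronecker, each stated where it is applied.

\section{Constructing the eigenvectors}\label{sec:eigen}

\begin{proof}[Proof of Lemma \ref{lem:eigen}]
Let $(r_k)$ be a sequence of positive numbers and put
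$\xi^k=(1,r_k,r_kr_{k+1})$. The vectors $M_{n_k}\xi^{k-1}$ and $r_{k-1}\xi^k$
always agree in their first two coordinates. They agree in the third exactly
when
\begin{equation}\label{eq:rec}
\frac1{r_{k-1}}=n_k-(n_k+1)r_k+r_kr_{k+1}.
\end{equation}
We write this recurrence in two ways:
\[
r_{k-1}=\frac1{n_k-(n_k+1)r_k+r_kr_{k+1}},
\qquad\qquad
r_k=\frac{n_k-1/r_{k-1}}{n_k+1-r_{k+1}} .
\]
With indices taken modulo $L$, each is a fixed point equation in $\R^L$.

On the cube $[0,\frac14]^L$ the denominator of the first fraction is at least
$(3n_k-1)/4>4$, so this fraction lies in $(0,\frac14)$. On the cube
$[\frac23,1]^L$ the second fraction lies between
\[
\frac{n_k-3/2}{n_k+1/3}>\frac23\qquad\text{and}\qquad\frac{n_k-1}{n_k}<1 .
\]
By Brouwer's theorem \cite{br}, a continuous map from a closed cube to itself
has a fixed point. Take $(x_k)$ to be a fixed point in the first cube and
$(y_k)$ a fixed point in the second.
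\end{proof}

\section{The renormalization scheme}

\subsection{The lattice walk is a chain}\label{sec:chain}

For $\omega,\omega'\in\Z^3$ write $\omega\le\omega'$ if $\omega'-\omega$ is a
nonnegative combination of $\eta_0,\eta_1,\eta_3$. The words \emph{positive} and
\emph{negative}, applied to lattice vectors, refer to this partial order. A
\term{chain} is a totally ordered subset of $\Z^3$. For $p\in X$ let
\[
\Lambda_k(p)=\{\omega\in\Z^3 : p+\pi_k(\omega)\in X\}.
\]

Fix a stage $k$ and abbreviate
\[
x=x_k,\qquad y=y_k,\qquad s=x_k(1-x_{k+1}),\qquad t=y_k(1-y_{k+1}).
\]
Thus $0<s<x<\frac14$, $\frac23<y<1$ and $t>0$. The images of
$\eta_0,\eta_1,\eta_3$ under $\pi_k$ are
\[
a=(x-1,\ y-1),\qquad b=(x,\ y),\qquad c=(1-2x-s,\ 1-2y-t),
\]
and the signs of the coordinates are
\begin{equation}\label{eq:signs}
a:(-,-),\qquad b:(+,+),\qquad a+b:(-,+),\qquad c:(+,-).
\end{equation}
Using subscripts for the coordinates of a planar vector, we also have
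\begin{equation}\label{eq:long}
b-a=(1,1),\qquad (c-a)_1>1,\qquad (c-a-b)_2<-1 .
\end{equation}
The second of these says that $3x+s<1$, which is clear. The third says that
$4(1-y)-t<1$. It holds because, by \eqref{eq:rec} and $n_k\ge6$,
\[
4(1-y)-t<\tfrac23\bigl(n_k(1-y)-t\bigr)=\frac{2}{3y_{k-1}}<1 .
\]

\begin{lem}\label{lem:chain}
For every $p\in X$ the set $\Lambda_k(p)$ is a chain.
\end{lem}

\begin{proof}
The difference of two points of $X$ lies in $(-1,1)^2$. So let $w$ be an integer
combination of $a,b,c$ with both a positive and a negative coefficient. We must
show that $w\notin(-1,1)^2$, and we are free to replace $w$ by $-w$. We use only
\eqref{eq:signs} and \eqref{eq:long}.

If the coefficients of $a$ and $b$ have opposite signs, we may assume that
$w=jb-ia+mc$ with $i,j\ge1$. Both coordinates of $jb-ia$ are at least $1$, and
one coordinate of $mc$ is nonnegative. That coordinate of $w$ is at least $1$.

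Otherwise we may assume that $w=mc-ia-jb$ with $m\ge1$ and with $i,j\ge0$ not
both zero. If $i>j$, then
\[
w=mc-(i-j)a-j(a+b),\qquad\text{so}\qquad w_1\ge(c-a)_1>1 .
\]
If $i\le j$, then $j\ge1$ and the same expression gives
$w_2\le(c-a-b)_2<-1$.
\end{proof}

\begin{lem}\label{lem:cover}
If $k$ is admissible and $p\in X$, then $\Lambda_k(p)$ contains one of
$\eta_0,\dots,\eta_6$.
\end{lem}

\begin{proof}
Admissibility says that $t<1-y$. Note that if $\alpha<0<\beta<\alpha+1$, then
every number in $[0,1)$ stays in $[0,1)$ after adding at least one of $\alpha$
and $\beta$.

If $p_1<s$, then adding either $c$ or $b+c$ to $p$ keeps the first coordinate in
$[0,1)$. Their second coordinates are $1-2y-t<0<1-y-t$, which differ by $y<1$.
So one of the two vectors keeps $p$ in $X$.

If $p_2<1-y$, then adding either $a+b$ or $b$ keeps the second coordinate in
$[0,1)$. Their first coordinates are $2x-1<0<x$, which differ by $1-x<1$. Again
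one of the two keeps $p$ in $X$.

In the remaining case $p_1\ge s$ and $p_2>t$, so $p+a+b+c=p-(s,t)$ lies in $X$.
\end{proof}

\begin{lem}\label{lem:walk}
Let $k$ be admissible and $p\in X$. The nonnegative elements of $\Lambda_k(p)$
form a sequence $0=\omega_0<\omega_1<\omega_2<\cdots$, and
\[
T_k^j(p)=p+\pi_k(\omega_j)\qquad\text{for all } j\ge0 .
\]
\end{lem}

\begin{proof}
Let $i$ be the least index with $\eta_i\in\Lambda_k(p)$, so that
$T_k(p)=p+\pi_k(\eta_i)$. A vector strictly between $0$ and $\eta_i$ is obtained
by dropping summands from $\eta_i$. It is therefore some $\eta_{i'}$ with
$i'<i$, and does not belong to $\Lambda_k(p)$. Since $\Lambda_k(p)$ is a chain,
$\eta_i$ is its least positive element.

For $\omega\in\Lambda_k(p)$ we have
$\Lambda_k(p+\pi_k(\omega))=\Lambda_k(p)-\omega$. Hence each further application
of $T_k$ also moves to the next element of the chain. Every positive element is
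reached, because only finitely many lattice vectors lie between it and $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:renorm}}

The transpose $M_n^\top$ sends the three basis vectors to positive vectors:
\begin{align*}
M_n^\top\eta_0&=(0,-1,1)=\eta_6,\\
M_n^\top\eta_1&=(0,0,1)=\eta_1+\eta_6,\\
M_n^\top\eta_3&=(1,1-n,n-2)=\eta_5+(n-3)\eta_6 .
\end{align*}
So $N=(M_{n_\ell}\cdots M_{n_{k+1}})^\top$ is a strictly increasing bijection of
$\Z^3$. By \eqref{eq:shift} we have
$\pi_k(N\omega)=\operatorname{diag}(u,v)\,\pi_\ell(\omega)$, that is,
\begin{equation}\label{eq:conj}
\phi\bigl(p+\pi_k(N\omega)\bigr)=\phi(p)+\pi_\ell(\omega).
\end{equation}

Let $p\in Y$. Since $Y=\phi^{-1}(X)$, equation \eqref{eq:conj} shows that $N$
maps the chain $\Lambda_\ell(\phi(p))$ onto the set
\[
\Lambda_Y=\{\omega\in\Z^3:p+\pi_k(\omega)\in Y\}\subset\Lambda_k(p).
\]
By Lemma \ref{lem:walk} at stage $\ell$, this chain has a least positive element
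$\eta$, and $T_\ell(\phi(p))=\phi(p)+\pi_\ell(\eta)$. A strictly increasing map
defined on a chain is an order isomorphism onto its image, so $N\eta$ is the
least positive element of $\Lambda_Y$. By Lemma \ref{lem:walk} at stage $k$, the
orbit of $p$ returns to $Y$, and first does so at $p+\pi_k(N\eta)$. Now
\eqref{eq:conj} with $\omega=\eta$ reads
$\phi(\widehat T_k|_Y(p))=T_\ell(\phi(p))$. \qed

\subsection{Proof of Theorem \ref{thm:single}}

Here $L=1$, so $x_k=\lambda_1$ and $y_k=\lambda_2$ for all $k$. Every stage is
admissible and $T_1=T_0$. Since $\lambda_3=1/(\lambda_1\lambda_2)>4$, the
heights $\lambda_3-1$, $\lambda_3$ and $\lambda_3^2-3\lambda_3+1$ of
$\eta_0,\eta_1,\eta_3$ are positive. Thus $\pi_z$ is strictly increasing along
the chain $\Lambda_0(p)$, and the element of least positive height is the least
positive element. Lemma \ref{lem:walk} gives $T_{M_n}=T_0$, and Theorem
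\ref{thm:renorm} with $k=0$ and $\ell=1$ gives the rest. \qed

\section{Minimality}

Kronecker's theorem \cite[Chapter XXIII]{hw} states that if $1,\alpha,\beta$ are
linearly independent over $\Q$, then the positive integer multiples of
$(\alpha,\beta)$ are dense in $\R^2/\Z^2$. By symmetry, so are the negative
multiples.

\begin{proof}[Proof of Theorem \ref{thm:min}]
We keep the notation of Section \ref{sec:chain}. Since $\det(a,b)=x-y\ne0$, we
can write $c=\alpha a+\beta b$. Suppose that $1,\alpha,\beta$ are dependent over
$\Q$. Then some nonzero linear form $f$ on $\R^2$ takes integer values at $a$,
$b$ and $c$. It follows that $f\circ\pi_k$ is the dot product with a nonzero
integer vector $\zeta$ in the span of $\xi_1^k$ and $\xi_2^k$. The matrix
$M_{n_{k+L}}\cdots M_{n_{k+1}}$ multiplies these two vectors by $\lambda_1$ and
$\lambda_2$. The images of $\zeta$ under its powers are therefore nonzero
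integer vectors tending to $0$, which is impossible.

Now let $p\in X$ and let $U\subset X$ be an open disk. By Kronecker's theorem,
$U$ contains a point $p+ia+jb+mc$ with $i,j,m\in\Z$ and $m>0$, and another with
$m<0$. In both cases $i\eta_0+j\eta_1+m\eta_3$ lies in the chain $\Lambda_k(p)$,
so it is comparable with $0$.

In the first case it is positive, and Lemma \ref{lem:walk} shows that the
forward orbit of $p$ meets $U$. In the second case it is negative. Since order
intervals are finite, $0$ then has an immediate predecessor in $\Lambda_k(p)$,
and this is unique. By Lemma \ref{lem:walk}, the preimages of $p$ under $T_k$
are exactly the points $p+\pi_k(\omega)$ where $\omega$ immediately precedes $0$
in $\Lambda_k(p)$. Hence $T_k$ is a bijection.
\end{proof}

\end{document}
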